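\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
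\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}

\begin{document}
\title{Crepant resolutions without tilting complexes in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a crepant resolution of a Gorenstein threefold singularity
$\Spec R$. Dao showed that $R$ may have no noncommutative crepant
resolution, but in his example the exceptional fibre has odd cohomology,
and its Grothendieck group is already too large. We show that the
vanishing of such obstructions is not enough. We construct infinitely
many isolated hypersurface singularities with a crepant resolution $Y$
whose exceptional fibre is a union of smooth rational surfaces with
torsion-free, even cohomology. Nevertheless $R$ has no noncommutative
crepant resolution, $Y$ has no tilting complex, and the compactly
supported derived category of $Y$ has no heart of finite length.
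\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $R$ be the complete local ring of a normal Gorenstein complex variety
at a closed point, and let $\pi\colon Y\to\Spec R$ be a projective crepant
resolution. Write $E$ for the reduced closed fibre and
$\cD\subset D^b(\operatorname{coh}Y)$ for the category of complexes
supported on $E$. One can try to describe $Y$ algebraically by means of
\begin{enumerate}
\item a \emph{noncommutative crepant resolution} (NCCR) of $R$, that is,
an algebra $\End_R(M)$, with $M\neq0$ reflexive, which has finite global
dimension and is Cohen--Macaulay over $R$;
\item a \emph{tilting complex}, that is, a perfect complex $P$ which
generates $\Dqc(Y)$ and has $\Hom(P,P[k])=0$ for $k\ne0$;
\item a \emph{finite heart}, that is, the heart of a bounded t-structure
on $\cD$ which has finite length and finitely many simple objects.
\end{enumerate}
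A presentation of $\cD$ by a quiver with potential gives (3), with one
simple object for each vertex.

In dimension $2$ all three exist by the McKay correspondence \cite{KV}.
In dimension $3$, Van den Bergh \cite{VdB2} proved that an NCCR produces
a crepant resolution. The converse is known when the fibres of $\pi$ have
dimension at most one \cite{VdB1}, for quotient singularities \cite{BKR},
for anticanonical cones over del Pezzo surfaces \cite{VdB2}, and for toric
singularities \cite{Br,IU}. Toda and Uehara \cite{TU} treated
two-dimensional fibres under a vanishing hypothesis.

Dao \cite{Dao1} found that the converse fails in general. He proved that a
factorial isolated hypersurface singularity of dimension $3$ has no NCCR,
and applied this to $x^3+y^3+z^3+w^4=0$, which is factorial and has a
crepant resolution \cite{Lin}. In this example, however, the failure can
be seen from $E$ alone. The surface $E$ is a cone over an elliptic curve,
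so $H^3(E,\Q)\ne0$ and the Grothendieck group $K^c(Y)$ of $\cD$ is not
finitely generated. Either of (2), (3) would make $K^c(Y)$ free of finite
rank. What remains of the converse is therefore the following.

\begin{Question}\label{q:main}
Suppose that $\dim R=3$ and that $E$ has no odd cohomology. Does $Y$ have
a tilting complex, and does $R$ have an NCCR?
\end{Question}

We do not know a place where this is stated as a formal conjecture. It is
the common generalization of the existence theorems above, and it is the
existence problem behind the `BPS quivers' which physicists attach to
threefold singularities \cite{CDZ,FT}. We answer it in the negative, even
under much stronger hypotheses on $E$. Let $K(Y)$ be the Grothendieck
group of perfect complexes on $Y$.

\begin{Theorem}\label{thm:intro}
For $n\ge2$ let
\[
R=\C[[x,y,z,w]]/(x^2+y^3+z^{11}+z^6w^5+w^{6n+5}).
\]
This is an isolated singularity, and it has a projective crepant
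resolution $Y$ with the following properties.

\textup{(1)} $E$ is a simple normal crossing divisor with $c\ge n$
components, all of them rational surfaces. The groups $H^k(E,\Z)$ are
$\Z,0,\Z^c,0,\Z^c$ for $k=0,\dots,4$.

\textup{(2)} $K^c(Y)$ is free of rank $2c+1$, and every basis of it has a
dual family in $K(Y)$ with respect to the Euler pairing.

\textup{(3)} Every nonzero perfect complex $P$ on $Y$ with
$\Hom(P,P[k])=0$ for $k>0$ is a sum of copies of a single indecomposable
object.

\textup{(4)} $R$ has no NCCR, $Y$ has no tilting complex, and no bounded
t-structure on $\cD$ has a heart of finite length.
\end{Theorem}

Thus a tilting complex would need $2c+1$ different summands, and one
cannot find even two. It also follows that $\cD$ does not come from a
quiver with potential, and that every stability condition on $\cD$ has a
dense set of phases (Corollary~\ref{cor:stab}).

The ring-theoretic obstruction which we use is Dao's. The main point of
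the paper is that it is compatible with (1) and (2). We consider
$x^2+y^3+g(z,w)$ and require that every edge of the Newton polygon of $g$
pass at lattice distance one below the point $(6,6)$. This one condition
has three effects: a toric modification gives a crepant resolution, all
exceptional strata are rational, and the link is a sphere, so that $R$ is
factorial. A few of these singularities are weighted homogeneous. Crepant
resolutions of weighted homogeneous hypersurfaces were studied in
\cite{CSW}, and their NCCRs in \cite{FT}.

To exclude hearts as well as tilting complexes, we prove that a finite
heart exists if and only if a tilting complex does, in every dimension
(Theorem~\ref{thm:heart}). This is a version for resolutions of a
correspondence known for finite-dimensional algebras \cite{Ri,KY}.

Our method does not characterize the singularities which have an NCCR. In
particular, it says nothing about Question~\ref{q:main} for rings with
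nonzero class group.

Here is the plan of the paper. In \S\ref{sec:fibre} we compute the
cohomology, class group and $K$-theory under a geometric condition
\eqref{eq:cond}. In \S\ref{sec:heart} we compare hearts with tilting
complexes. The non-existence results are proved in \S\ref{sec:none}. In
\S\ref{sec:toric} we construct the resolutions, verify \eqref{eq:cond},
and finish the proof of Theorem~\ref{thm:intro}.

\section{The exceptional fibre}\label{sec:fibre}

Let $X$ be a normal Gorenstein complex algebraic threefold whose only
singular point is $0$. Let $\widetilde X\to X$ be a projective crepant
resolution; it is an isomorphism over $X\setminus\{0\}$. Put
$R=\widehat\cO_{X,0}$, with maximal ideal $\m$, and
$Y=\widetilde X\times_X\Spec R$. Throughout this section we assume:
\begin{equation}\label{eq:cond}
\parbox{0.8\textwidth}{the link $L$ of $(X,0)$ is an integral homology
sphere, and $E=E_1\cup\dots\cup E_c$ is a simple normal crossing divisor
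whose components and double curves are rational.}
\end{equation}

\begin{Lemma}\label{lem:coh}
We have $H^1(E,\Z)=H^3(E,\Z)=0$ and $H_2(E,\Z)\cong H^4(E,\Z)\cong\Z^c$.
The classes $c_1(\cO(E_i))$ form a basis of $H^2(E,\Z)$.
\end{Lemma}

\begin{proof}
Let $N\subset\widetilde X$ be the preimage of a small closed conical
neighbourhood of $0$. It is a compact oriented $6$-manifold with boundary
$L$, and it retracts onto $E$. By \eqref{eq:cond} and Lefschetz duality we
have, with integer coefficients,
\begin{equation}\label{eq:dual}
H_{6-k}(E)\cong H^k(N,L)\xrightarrow{\ \sim\ }H^k(N)=H^k(E)
\qquad(1\le k\le4).
\end{equation}
As $E$ is a compact complex surface with $c$ components, $H_5(E)=0$, the
group $H_4(E)$ has basis $[E_i]$, and $H^4(E)\cong\Z^c$. This gives
everything except the vanishing of $H^3$.

The torsion subgroup of $H^3(E)\cong H_3(E)$ is isomorphic to that of
$H^4(E)$, hence is zero. We now use mixed Hodge theory \cite{De}. Since
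$H^3(E_i,\Q)=0$ for all $i$, the weights of $H^3(E,\Q)$ are at most $2$.
For $k=3$ the map \eqref{eq:dual} is the morphism of mixed Hodge
structures
\[
H^3(E,\Q)^*(-3)\cong H^3_E(\widetilde X,\Q)\longrightarrow H^3(E,\Q),
\]
whose source has weights at least $4$. It is both zero and bijective, so
$H^3(E,\Q)=0$.
\end{proof}

\begin{Lemma}\label{lem:ufd}
The ring $R$ is factorial.
\end{Lemma}

\begin{proof}
The class group of $R$ is $\Pic(Y\setminus E)$. A line bundle on
$Y\setminus E$ extends to a line bundle $\mathcal L$ on the regular scheme
$Y$. By Lemma~\ref{lem:coh}, after twisting by a combination of the $E_i$
we have $c_1(\mathcal L|_E)=0$. We show that $\mathcal L$ is then trivial.

Put $Y_k=Y\otimes_RR/\m^k$. As $\omega_Y\cong\cO_Y$, Grauert--Riemenschneider
vanishing gives $\varprojlim H^1(\cO_{Y_k})=H^1(\cO_Y)=0$. The terms are
finite-dimensional, so $H^1(\cO_{Y_l})\to H^1(\cO_{Y_k})$ is zero for
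$l\gg k$. By the exponential sequence and GAGA, the class of
$\mathcal L|_{Y_l}$ comes from $H^1(\cO_{Y_l})$. Hence $\mathcal L|_{Y_k}$
is trivial for every $k$. Finally, $\Pic Y\to\varprojlim\Pic Y_k$ is
injective because $Y$ is projective over the complete ring $R$.
\end{proof}

For $F\in K(Y)$ and $S\in K^c(Y)$ put
$\langle F,S\rangle=\chi(Y,F\otimes S)$. Here and below, tensor products of
complexes are derived. Dual bases for this pairing are the form which Ito
and Nakajima \cite{IN} gave to the McKay correspondence in $K$-theory.

\begin{Proposition}\label{prop:K}
The group $K^c(Y)$ is free of rank $2c+1$, and the pairing induces a
surjection $K(Y)\to\Hom(K^c(Y),\Z)$.
\end{Proposition}

\begin{proof}
By d\'evissage, $K^c(Y)$ is the Grothendieck group of coherent sheaves on
$E$. The graded pieces of its filtration by dimension of support are
quotients of the groups $\CH_j(E)$. The group $\CH_2(E)$ is generated by
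the $E_i$. The group $\CH_0(E)$ is generated by one point $o$, because $E$
is connected and the $E_i$ are rational.

Let $C$ be the quotient of $\bigoplus_i\Pic E_i=\bigoplus_iH_2(E_i,\Z)$
obtained by identifying the two classes of each double curve. It surjects
onto $\CH_1(E)$. Since the double curves are rational, the Mayer--Vietoris
spectral sequence shows that $C$ injects into $H_2(E,\Z)$, and that the
cokernel embeds in the free abelian group on the triple points. By the
negativity lemma, no nonzero combination of the $E_i$ has degree zero on
all curves in $E$, so $C$ has rank at least $c$. Lemma~\ref{lem:coh} now
shows that $C=H_2(E,\Z)$, and that $C$ has a basis
$\gamma_1,\dots,\gamma_c$ with $E_i\cdot\gamma_j=\delta_{ij}$. Represent
each $\gamma_j$ by a $1$-cycle, and regard it as the corresponding
combination of structure sheaves. Then $K^c(Y)$ is generated by
\begin{equation}\label{eq:gens}
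\cO_o,\quad\gamma_1,\dots,\gamma_c,\quad\cO_{E_1},\dots,\cO_{E_c}.
\end{equation}

Choose a general point of $E_i$ and a regular curve germ through it,
transversal to $E_i$. Its closure $A_i\subset Y$ is integral and finite
over $R$, hence local, so it meets $E$ only at that point. The matrix of
pairings between
\[
\cO_Y,\quad\cO_{E_1},\dots,\cO_{E_c},\quad\cO_{A_1},\dots,\cO_{A_c}
\]
and the classes \eqref{eq:gens} is block triangular, with identity
matrices on the diagonal. Both assertions follow.
\end{proof}

\section{Finite hearts and tilting complexes}\label{sec:heart}

In this section $\pi\colon Y\to\Spec R$ is any projective crepant
resolution as in \S\ref{sec:intro}, of any dimension. We write
$\Hom^*(F,G)=\bigoplus_k\Hom(F,G[k])$. Fix generators $t_1,\dots,t_e$ of
$\m$. Let $\mathsf K_j$ be the Koszul complex on $t_1,\dots,t_j$, placed in
degrees $-j,\dots,0$, and put $\mathsf K=\mathsf K_e$. If $F$ is perfect,
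then $F\otimes\mathsf K\in\cD$. We begin with two standard facts.

\begin{Lemma}\label{lem:perf}
An object $F\in\Dqc(Y)$ is perfect if $\Hom^*(G,F)$ is a finitely
generated $R$-module for every perfect $G$.
\end{Lemma}

\begin{proof}
Choose a closed embedding $\iota\colon Y\to\mathbb P^d_R$. By Beilinson's
resolution of the diagonal, $\iota_*F$ is an iterated extension of the
objects $\Omega^j(j)\otimes_RR\Gamma(F(-j))[j]$ for $0\le j\le d$. So $F$
has bounded coherent cohomology, and it is perfect because $Y$ is regular.
\end{proof}

\begin{Lemma}\label{lem:CM}
Let $P\ne0$ be perfect with $\Hom(P,P[k])=0$ for $k>0$. Then the same
vanishing holds for $k<0$, and $\End(P)$ is a maximal Cohen--Macaulay
$R$-module.
\end{Lemma}

\begin{proof}
Put $B=R\Gamma(P^\vee\otimes P)$. Since $\pi^!R\cong\cO_Y$, Grothendieck
duality gives $\RHom_R(B,R)\cong B$. The cohomology of $B$ lies in degrees
$\le0$, so that of its dual lies in degrees $\ge0$. Hence $B$ is a module,
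and $\Ext_R^k(B,R)=0$ for $k>0$.
\end{proof}

\begin{Theorem}\label{thm:heart}
The category $\cD$ has a finite heart if and only if $Y$ has a tilting
complex.
\end{Theorem}

\begin{proof}
Let $P$ be a tilting complex and $\Lambda=\End(P)$. Then $\RHom(P,-)$ is an
$R$-linear equivalence $\Dqc(Y)\cong D(\Lambda)$. By Lemma~\ref{lem:perf} it
identifies $\cD$ with the complexes whose total cohomology has finite
length. The $\Lambda$-modules of finite length form a finite heart.

Conversely, let $\cA\subset\cD$ be a finite heart with simple objects
$S_1,\dots,S_r$. Total Hom spaces in $\cD$ are finite-dimensional, so
$\End(S_i)=\C$.

\smallskip
{\bf Step 1}. We construct $I_i\in\Dqc(Y)$ with
\begin{equation}\label{eq:inj}
\dim\Hom(S_j,I_i[k])=\delta_{ij}\delta_{k0},
\end{equation}
following Rickard \cite{Ri}. Put $I^{0}=S_i$. Given $I^{l}\in\cD$, let
$I^{l+1}$ be the cone of the evaluation map
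\[
Z^l=\bigoplus_j\bigoplus_{k\ge1}\Hom(S_j[-k],I^l)\otimes_\C S_j[-k]
\longrightarrow I^l.
\]
The map $\Hom(S_j,I^l[k])\to\Hom(S_j,I^{l+1}[k])$ is zero for $k\ge1$. It
is bijective for $k\le0$, because $\Hom(S_j,Z^l[k])=0$ for $k\le0$ and
$\Hom(S_j,Z^l[1])\to\Hom(S_j,I^l[1])$ is bijective. Perfect complexes are
compact, so $I_i=\operatorname{hocolim}_lI^l$ satisfies \eqref{eq:inj}.

\smallskip
{\bf Step 2}. We claim that $\Hom^*(F,I_i)$ is an artinian $R$-module for
every perfect $F$. Put $N_j=\Hom^*(F\otimes\mathsf K_j,I_i)$. Each $N_j$ is
a direct limit of modules of finite length, so it is artinian as soon as
its socle is finite-dimensional. The module $N_e$ is finite-dimensional by
\eqref{eq:inj}, since $F\otimes\mathsf K$ is a finite extension of shifts
of the simple objects. The kernel of $t_{j+1}$ on $N_j$ is a quotient of
$N_{j+1}$, and it contains the socle of $N_j$. The claim follows by
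descending induction on $j$.

\smallskip
{\bf Step 3}. Let $(-)'$ denote the Matlis dual. By Brown representability
\cite{Ne}, the functor $F\mapsto H^0(Y,F\otimes I_i)'$ on $\Dqc(Y)$ is
represented by an object $Q_i$. As $R$ is complete, the dual of an artinian
module is finitely generated. So $Q_i$ is perfect by Step 2 and
Lemma~\ref{lem:perf}. Put $P_i=Q_i^\vee$. For perfect $F$ we have
$\Hom(P_i,F)=\Hom(F^\vee,Q_i)=\Hom(F,I_i)'$, and therefore
\begin{equation}\label{eq:proj}
\dim\Hom(P_i,S_j[k])=\delta_{ij}\delta_{k0}.
\end{equation}
Set $P=\bigoplus_iP_i$. It follows that
\begin{equation}\label{eq:length}
\dim\Hom(P,G[k])=\operatorname{length}H^k_\cA(G)\qquad(G\in\cD).
\end{equation}

\smallskip
{\bf Step 4}. The object $P\otimes\mathsf K\in\cD$ is an iterated extension
of objects $P[l]$ with $l\ge0$. By \eqref{eq:proj} it has no nonzero map to
$S_j[k]$ with $k<0$. Its top cohomology object in $\cA$ has a simple
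quotient, so $H^k_\cA(P\otimes\mathsf K)=0$ for $k>0$. By
\eqref{eq:length}, the complex $\RHom(P,P)\otimes\mathsf K$ has no
cohomology in positive degrees. Nakayama's lemma, applied to the top
cohomology of $\RHom(P,P)$, gives $\Hom(P,P[k])=0$ for $k>0$. By
Lemma~\ref{lem:CM} this holds for all $k\ne0$.

\smallskip
{\bf Step 5}. It remains to show that $P$ generates. Put $\Lambda=\End(P)$
and $\Phi=\RHom(P,-)$. For perfect $F$, let $T$ be the cone of
$\Phi(F)\otimes_\Lambda P\to F$. Then $\Phi(T)=0$, and $T$ has coherent
cohomology which is bounded above. It is enough to prove $T=0$.

Put $G=T\otimes\mathsf K$. Its standard truncations $\tau^{>l}G$ lie in
$\cD$, and $\Phi(\tau^{>l}G)\cong\Phi(\tau^{\le l}G)[1]$. This complex lies
in degrees $\le l+a$, where $a$ depends only on $P$. By \eqref{eq:length},
$\tau^{>l}G$ is an iterated extension of objects $S_j[-k]$ with $k\le l+a$.
So its cohomology sheaves lie in degrees $\le l+a+b$, where $b$ depends only
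on the $S_j$. Letting $l\to-\infty$ gives $G=0$. Every closed point of $Y$
lies in $E$, so $T=0$ by Nakayama's lemma.
\end{proof}

\section{Non-existence of tilting complexes}\label{sec:none}

From now on $R=\C[[x,y,z,w]]/(f)$ is singular, with an isolated
singularity. We need the following result.

\begin{Theorem}[Dao \cite{Dao1}]\label{thm:dao}
Suppose that $R$ is factorial.

\textup{(1)} If $D,M$ are finitely generated $R$-modules and
$\Tor_1^R(D,M)=0$, then $\Tor_k^R(D,M)=0$ for all $k\ge1$.

\textup{(2)} If $M\ne0$ is reflexive and $\End_R(M)$ is maximal
Cohen--Macaulay, then $M$ is free.
\end{Theorem}

Part (1) combines two facts. Hochster's theta pairing vanishes over such a
ring (\cite{Dao1}; see also \cite{DK}), and a pair of modules with
vanishing theta invariant is Tor-rigid \cite[Proposition~2.8]{Dao2}. Part
(2) is what the proof of \cite[Theorem~3.1]{Dao1} establishes. As we need
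it with no assumption on global dimension, we recall the argument, which
goes back to Jothilingam \cite{Jo}.

\begin{proof}[Proof that \textup{(1)} implies \textup{(2)}]
Let $F_\bullet\to M$ be a free resolution with first syzygy $\Omega M$. In
the exact sequence
\[
0\to\End(M)\to\Hom(F_0,M)\to\Hom(\Omega M,M)\to\Ext^1(M,M)\to0
\]
the first term has depth $3$ and the next two have depth at least $2$. The
last has finite length, because $M$ is locally free on the punctured
spectrum. The depth lemma gives $\Ext^1(M,M)=0$.

Put $D=\Coker(F_1^*\to F_2^*)$. There is an exact sequence
\[
\Tor_2(D,M)\to\Ext^1(M,R)\otimes_RM\to\Ext^1(M,M)\to\Tor_1(D,M)\to0.
\]
So $\Tor_1(D,M)=0$, hence $\Tor_2(D,M)=0$ by (1), hence $\Ext^1(M,R)=0$.
Then $D_0=\Coker(F_0^*\to F_1^*)$ is a first syzygy of $D$, and
$\Tor_1(D_0,M)=0$. This last module is the cokernel of
$M^*\otimes_RM\to\End(M)$. Thus the identity of $M$ factors through a free
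module.
\end{proof}

\begin{Theorem}\label{thm:main}
Suppose that the hypersurface singularity $R$ has a projective crepant
resolution $Y$ satisfying \eqref{eq:cond}.

\textup{(1)} If $P\ne0$ is perfect and $\Hom(P,P[k])=0$ for $k>0$, then
$P\cong P_0^{\oplus r}$ with $\End(P_0)=R$.

\textup{(2)} $R$ has no NCCR, and $Y$ has no tilting complex.

\textup{(3)} No bounded t-structure on $\cD$ has a heart of finite length.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:ufd}, Theorem~\ref{thm:dao} applies to $R$.

(1) By Lemma~\ref{lem:CM}, $\RHom(P,P)=\Lambda$ is a maximal
Cohen--Macaulay module. Let $U=Y\setminus E=\Spec R\setminus\{\m\}$. The
restriction of $P^\vee\otimes P$ to $U$ is the sheaf associated with
$\Lambda$, so it has cohomology only in degree $0$. Over a local ring, a
minimal free complex with extreme terms in degrees $a\le b$ has a nonzero
self-extension of degree $b-a$. Since $U$ is connected, it follows that
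$P|_U$ is a shift of a vector bundle $\mathcal M$.

The module $M=H^0(U,\mathcal M)$ is reflexive. As $\Lambda$ has depth at
least $2$, restriction gives an isomorphism of rings
$\Lambda\cong\End(\mathcal M)=\End_R(M)$. By Theorem~\ref{thm:dao}, $M$ is
free. So $\Lambda$ is a matrix algebra over $R$, and its matrix units give
the required decomposition of $P$.

(2) By Theorem~\ref{thm:dao}, an NCCR would be a matrix algebra over $R$,
and such an algebra has infinite global dimension. By (1), a tilting
complex would give an $R$-linear equivalence $\Dqc(Y)\cong D(R)$. The
residue field would correspond to a perfect complex by
Lemma~\ref{lem:perf}, and so would be compact in $D(R)$. This is impossible
because $R$ is not regular.

(3) The simple objects of such a heart form a basis of $K^c(Y)$. By
Proposition~\ref{prop:K} there are finitely many of them. Then
Theorem~\ref{thm:heart} contradicts (2).
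\end{proof}

\begin{Corollary}\label{cor:stab}
In the situation of Theorem~\ref{thm:main}, let $(Z,\mathcal P)$ be a
Bridgeland stability condition on $\cD$ with the support property. Then the
phases of its semistable objects are dense in $\R$.
\end{Corollary}

\begin{proof}
Otherwise, after a rotation, the semistable objects of the heart
$\mathcal P((0,1])$ have phases in $[\varepsilon,1-\varepsilon]$ for some
$\varepsilon>0$. The support property bounds $|Z|$ away from zero on
semistable objects. Hence the additive function $\operatorname{Im}Z$ is
bounded below by a positive constant on the nonzero objects of the heart.
So the heart has finite length, a contradiction.
\end{proof}

\section{Toric resolution of $x^2+y^3+g(z,w)$}\label{sec:toric}

Let $g\in\C[z,w]$ be a polynomial without constant term whose Newton
polygon meets both axes, say at $(a,0)$ and $(0,b)$. A compact edge $\tau$
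lies on a line $p_\tau i+q_\tau j=m_\tau$, where $p_\tau,q_\tau$ are coprime
positive integers. The sum $g_\tau$ of the terms of $g$ on $\tau$ is a
monomial times $G_\tau(z^{q_\tau}w^{-p_\tau})$. Here $G_\tau$ is a polynomial
with $G_\tau(0)\ne0$, whose degree is the lattice length $\ell_\tau$ of
$\tau$.

\begin{Definition}
We call $g$ \emph{admissible} if, for every compact edge $\tau$, the
polynomial $G_\tau$ has simple roots and
\begin{equation}\label{eq:six}
m_\tau=6(p_\tau+q_\tau)-1.
\end{equation}
\end{Definition}

\begin{Theorem}\label{thm:toric}
Let $g$ be admissible and $f=x^2+y^3+g(z,w)$. Then $X=\{f=0\}$ has an
isolated singularity at $0$, and a neighbourhood of $0$ has a projective
crepant resolution satisfying \eqref{eq:cond}.
\end{Theorem}

The proof takes up the next three subsections. The resolution is a local
form of Batyrev's construction \cite{Ba}.

\subsection{The fan}
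Let $\Gamma\subset\R^4$ be the Newton polyhedron of $f$. For
$v\in\R_{\ge0}^4$ put
\[
h(v)=\min_{\nu\in\Gamma}\langle v,\nu\rangle,\qquad
\varphi(v)=v_1+v_2+v_3+v_4-h(v).
\]
On each cone of the normal fan of $\Gamma$, the function $\varphi$ is the
restriction of an integral linear form.

Since $f$ contains a power of each variable, $h$ vanishes on the boundary
of the orthant. So the noncompact facets of $\Gamma$ have as normals the
standard basis vectors $e_i$, and $\varphi(e_i)=1$. The compact facets are
the tetrahedra
\[
F_\tau=\operatorname{conv}\bigl((2,0,0,0),\ (0,3,0,0),\ \tau\bigr),
\]
and every compact face lies in one of them. Dropping the subscript $\tau$,
the normal to $F_\tau$ is $v_\tau=(3m,2m,6p,6q)$, and $h(v_\tau)=6m$. By
\eqref{eq:six},
\[
\varphi(v_\tau)=6(p+q)-m=1.
\]
Thus every cone of the normal fan is the cone over a lattice polytope on
which $\varphi=1$.

Perform successive star subdivisions at all the finitely many lattice
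points with $\varphi=1$, including the generators of the existing rays. We
obtain a simplicial fan $\Sigma$ whose ray generators are exactly these
points. Its toric variety $V$ is projective over $\C^4$. The only such
points on the boundary of the orthant are the $e_i$. Hence $V\to\C^4$ is an
isomorphism over $\C^4\setminus\{0\}$, and the fibre over $0$ is the union
of the toric divisors $D_v$ with $v\notin\{e_1,\dots,e_4\}$.

\begin{Lemma}\label{lem:smoothV}
The variety $V$ is smooth away from its torus fixed points.
\end{Lemma}

\begin{proof}
A nonzero cone $\sigma\in\Sigma$ of dimension at most $3$ is the cone over a
lattice simplex of dimension at most $2$ whose only lattice points are its
vertices. These vertices form an affine basis of the lattice points in
their affine span. That span is the level set $\varphi=1$ of an integral
linear form on the linear span of $\sigma$. Hence the vertices form a basis
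of the lattice in this linear span.
\end{proof}

\subsection{The strata}
For a compact face $F$ of $\Gamma$, let $f_F$ be the sum of the terms of
$f$ on $F$. Let $T_F$ be the torus whose characters are the integral
vectors parallel to $F$. Dividing $f_F$ by one of its monomials gives a
function on $T_F$. Denote its zero scheme by $Z_F$.

\begin{Lemma}\label{lem:faces}
The scheme $Z_F$ is smooth, and its components are rational.
\end{Lemma}

\begin{proof}
Choose $\tau$ with $F\subset F_\tau$. Let $\nu$ be an endpoint of $\tau$,
and put
\[
\alpha=(2,0,0,0)-\nu,\qquad\beta=(0,3,0,0)-\nu,\qquad\eta=(0,0,q,-p).
\]
We claim that these vectors form a basis of the character lattice of
$T_{F_\tau}$. Suppose that $\lambda\alpha+\mu\beta+\kappa\eta\in\Z^4$. The
first two coordinates give $2\lambda,3\mu\in\Z$. Pairing with $(0,0,p,q)$
gives $(\lambda+\mu)m\in\Z$. By \eqref{eq:six}, $m$ is prime to $6$, so
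$\lambda+\mu\in\Z$. It follows that $\lambda,\mu\in\Z$, and then
$\kappa\in\Z$. This proves the claim.

Let $s,t,u$ be the corresponding coordinates. For the appropriate choice of
the endpoint $\nu$, the equation of $Z_{F_\tau}$ is
\[
s+t+G_\tau(u)=0.
\]
The polynomial $f_F$ is obtained from it by possibly omitting $s$ or $t$,
and possibly replacing $G_\tau$ by one of its terms or by $0$. If $s$ or $t$
remains, the zero scheme in $(\C^*)^3$ is a graph over an open subset of
$(\C^*)^2$. Otherwise it is a disjoint union of copies of $(\C^*)^2$,
because $G_\tau$ has simple roots. In either case it may be empty. This
zero scheme is the product of $Z_F$ with a torus. So $Z_F$ is smooth with
unirational components, and these are rational since $\dim Z_F\le2$.
\end{proof}

Let $\widetilde X\subset V$ be the strict transform of $X$. Consider an
orbit $O_\sigma$ over $0$. Let $F$ be the compact face of $\Gamma$ on which
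the vectors in the relative interior of $\sigma$ attain their minimum. Then,
as a scheme, $\widetilde X\cap O_\sigma$ is the product of $Z_F$ with a
torus.

If $\dim\sigma=4$, then $F$ is a vertex and $Z_F$ is empty. So
$\widetilde X$ lies in the smooth locus of $V$ by Lemma~\ref{lem:smoothV}.
By Lemma~\ref{lem:faces}, $\widetilde X$ is smooth along its fibre $E$ over
$0$ and meets the orbits there transversally. Hence $E$ is a simple normal
crossing divisor with rational components and rational double curves. As
$\widetilde X\to X$ is proper and is an isomorphism away from $0$, the
singularity at $0$ is isolated. We shrink $X$ so that it has no other
singular point.

The form $dx\wedge dy\wedge dz\wedge dw/f$ has order $\varphi(v)-1=0$ along
each $D_v$. So its residue, which generates $\omega_X$, also generates
$\omega_{\widetilde X}$. Thus the resolution is crepant.

\subsection{The link}
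Let $\Delta_f$ and $\Delta_g$ be the characteristic polynomials of the
monodromy of $f$ and $g$ at the origin. By \cite[Theorem~8.5]{Mi}, the link
of $f$ is a topological sphere if $|\Delta_f(1)|=1$.

The monodromy of $f$ is the tensor product of those of $x^2+y^3$ and $g$
\cite{ST}. The former has as eigenvalues the primitive sixth roots of unity
$\zeta,\bar\zeta$. Therefore
\[
|\Delta_f(1)|=|\Delta_g(\zeta)|\,|\Delta_g(\bar\zeta)|.
\]
Since the $G_\tau$ have simple roots, $g$ is nondegenerate for its Newton
polygon, and Varchenko's formula \cite{Va} reads
\[
\Delta_g(t)=\frac{(t-1)\prod_\tau(t^{m_\tau}-1)^{\ell_\tau}}
{(t^a-1)(t^b-1)}.
\]
Each $m_\tau$ is prime to $6$. So are $a$ and $b$, because each of them
divides some $m_\tau$. If $k$ is prime to $6$, then $\zeta^k$ is a primitive
sixth root of unity and $|\zeta^k-1|=1$. Hence $|\Delta_f(1)|=1$, and
Theorem~\ref{thm:toric} is proved. \qed

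\subsection{Examples}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The Newton polygon of $g=z^{11}+z^6w^5+w^{6n+5}$ has two compact edges,
with
\[
(p,q,m)=(1,1,11)\quad\text{and}\quad(p,q,m)=(n,1,6n+5).
\]
The polynomials $G_\tau$ are $u^5+1$ and $u^6+1$. So $g$ is admissible, and
Theorem~\ref{thm:toric} gives a resolution satisfying \eqref{eq:cond}.
Lemma~\ref{lem:coh}, Proposition~\ref{prop:K} and Theorem~\ref{thm:main}
give all the assertions except $c\ge n$.

For $1\le k\le n$ put $v_k=(18k+15,\ 12k+10,\ 6k,\ 6)$. Then
$h(v_k)=36k+30$ and $\varphi(v_k)=1$, so $v_k$ spans a ray of $\Sigma$. The
corresponding face contains the exponents of both $x^2$ and $y^3$. Hence
$\widetilde X$ meets the open orbit of $D_{v_k}$. This gives $n$ different
components of $E$.
\end{proof}

\begin{Remark}
(1) NCCRs and tilting complexes are preserved by completion of the base. So
no affine neighbourhood of $0$ in $X$ has an NCCR, and its preimage in
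$\widetilde X$ has no tilting complex.

(2) The polynomials $z^{11}+w^{11}$, $z^{11}+w^{13}$ and $z^7+w^{41}$ are
admissible, with $(p,q,m)$ equal to $(1,1,11)$, $(13,11,143)$ and
$(41,7,287)$. Thus the answer to Question~\ref{q:main} remains negative for
singularities with a contracting $\C^*$-action, such as
$x^2+y^3+z^{11}+w^{11}=0$.
\end{Remark}

\end{document}
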